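# Short proofs for the stable maps compactification of the moduli space of self-maps of $\mathbb{CP}^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmitt compactified the moduli space of self-maps of $\mathbb{CP}^1$ with weighted markings by a GIT quotient of $\overline M_{0,n}(\mathbb{CP}^1\times\mathbb{CP}^1,(1,d))$. We give short proofs of his main results for all admissible weights: the existence of the quotient, its description by a smooth Deligne–Mumford stack, the presentation of its rational Picard group, and the recursion for intersection numbers of divisors. The relations in the Picard group come from factoring invertible functions on the open stratum. The recursion comes from one integration along the fibres of an evaluation map.

## 1. Introduction

### 1.1. Self-maps and stable maps

The group $G=\mathrm{PGL}_2$ acts by conjugation on the space $\mathrm{Rat}_d\subset\mathbb P^{2d+1}$ of degree $d$ self-maps of $\mathbb P^1$. Silverman ([Sil98]) compactified the quotient using $\mathbb P^{2d+1}$. Schmitt ([Sch16]) used instead the stack of stable maps
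$$\mathcal Y=\mathcal Y_{d,n}=\overline{\mathcal M}_{0,n}(\mathbb P^1\times\mathbb P^1,(1,d))$$
and its coarse space $Y$, with $G$ acting diagonally on the target. We write a point as $f=(C;p_1,\dots,p_n;\mu,\varphi)$, where $\mu,\varphi:C\to\mathbb P^1$ have degrees $1$ and $d$. We put $x_i=\mu(p_i)$ and $y_i=\varphi(p_i)$.

We reprove the four theorems stated in the introduction of [Sch16], without using any result of that paper. Its further results, such as those on rationality and iteration, are not treated here.

### 1.2. The compactification

Fix $d,n\ge0$ and rational weights $d_1,\dots,d_n\ge0$, and put
$$W=d+1+\sum_i d_i,\qquad d_B=\sum_{i\in B}d_i .$$
The tuple $\mathbf d=(d|d_1,\dots,d_n)$ is *admissible* if, for some integer $q\geq1$, all $qd_i$ are integers and $qW$ is odd. For the cycle $\Gamma_f=(\mu,\varphi)_*[C]$ and $p\in\mathbb P^1$, define
$$w_f(p)=\operatorname{mult}_{(p,p)}\Gamma_f+\sum_{i:\,x_i=p}d_i .$$

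**Theorem** (see Theorem 2.1). *For admissible $\mathbf d$, the set $Y^s=\{f: w_f(p)<W/2\text{ for all }p\}$ is both the stable and the semistable locus of an ample linearization. Its quotient $M=M(\mathbf d)$ is a normal projective variety, possibly empty.*

For $d$ even and all $d_i=0$ one writes $M(d,n)$. Like Schmitt, we use Mumford's perturbation of a linearization ([MFK94, Proposition 2.18]). Expressing stability by multiplicities on the diagonal is taken from Gotou ([Got21]).

### 1.3. Modular interpretation

**Theorem** (see Theorems 3.1 and 3.2). *An object of $[\mathcal Y/G]$ over a scheme $S$ consists of*

- *a flat projective family $\mathcal C\to S$ of connected nodal genus $0$ curves, with disjoint sections $\sigma_1,\dots,\sigma_n$ in the smooth locus,*
- *a flat projective family $\mathcal P\to S$ with geometric fibres $\mathbb P^1$,*
- *$S$-morphisms $\mu,\varphi:\mathcal C\to\mathcal P$ of fibre degrees $1$ and $d$, such that $(\mu,\varphi)$ is a stable map on each marked geometric fibre.*

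*For admissible $\mathbf d$, the open substack $\mathcal M$ defined by $w_f<W/2$ is a smooth Deligne–Mumford stack with coarse space $M$.*

### 1.4. The Picard group of $M(\mathbf d)$

Each node of $C$ has exactly one side on which $\mu$ is constant. The node has *type* $(B,k)$ if this side carries the markings in $B$ and $\varphi$ has degree $k$ on it. Stability of the map forces $k\ge1$ or $|B|\ge2$. Let $D_{B,k}\subset Y$ be the divisor of maps with such a node, and let $F_i$ be the divisor $x_i=y_i$. Put $H_i=x_i^*\mathcal O(1)$. For $d=0$, let $L$ be the pullback of $\mathcal O(1)$ by the constant value of $\varphi$.

**Theorem** (see Theorem 4.4). *Let $\mathbf d$ be admissible and $M\neq\emptyset$. Then $\operatorname{Pic}(M)_{\mathbb Q}$ is generated by the $D_{B,k}$, together with $H_1$ if $n=1,2$ and $L$ if $d=0$. The relations are spanned by*

1. *the pullbacks, under the forgetful map to $\overline M_{0,n}$, of Keel's relations for distinct $i,j,a,b$,*
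$$\sum_{i,j\in A;\ a,b\in B}D(A;B)=\sum_{i,a\in A;\ j,b\in B}D(A;B),\tag{1}$$
2. *$D_{B,k}=0$ whenever $k+d_B>W/2$,*
3. *$F_i=0$ whenever $1+d_i>W/2$.*

For $M(d,n)$ with $d\ge2$ even, the third kind does not occur, and the second only discards divisors missing $Y^s$. So the boundary divisors, with $H_1$ for $n=1,2$, generate subject only to the pullbacks of (1).

Schmitt determines the relations by intersecting with test curves, following Pandharipande ([Pan99]). Test curves are also the method in the logarithmic setting ([KNSZ22]); see [Opr04] for divisors on spaces of maps to flag varieties. Our argument rests on the fact that a relation among boundary divisors is the divisor of an invertible function on the open stratum. By unique factorization, such a function is a constant times a product of cross-ratios. This description of units is familiar for $M_{0,n}$ (compare [Tev07]).

Here it replaces the test curves, the flatness of the forgetful map, and Keel's theorem that (1) gives all relations. We also avoid the codimension estimates for isotropy in [Sch16] and the separate study of their exceptional cases.

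### 1.5. Intersection theory of $M(\mathbf d)$

**Theorem** (see Theorem 5.4). *The top intersection numbers of divisors on $M(\mathbf d)$ are computed by an explicit recursion. Its inputs are the torus-equivariant intersection numbers of divisors on the spaces $\overline M_{0,n'}(\mathbb P^1,d')$ and two base cases, with $d=0$ and $n=2,3$.*

The scheme of restricting to boundary divisors comes from [Pan99] and [Sch16], and the relations used to produce a boundary factor are Schmitt's. The simplification is that Lemma 5.1 replaces his study of equivariant Chow groups of products.

### 1.6. Plan of the paper

Sections 2 to 5 prove the four theorems in order. Appendix A states the general facts (A1)–(A5) that we quote.

## Conventions

We work over $\mathbb C$. Divisor classes and cohomology have rational coefficients. From Section 2.2 on, $\mathbf d$ is admissible.

## 2. Construction of the quotient

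### 2.1. Graphs and the open stratum

The cycle $\Gamma_f$ is the zero divisor of a form $s(x,y)$ of bidegree $(d,1)$. It consists of the graph of the map on the component where $\mu$ is nonconstant, plus vertical lines. Thus $\operatorname{mult}_{(p,p)}\Gamma_f$ is the multiplicity of the vertical line over $p$, increased by $1$ if that map fixes $p$. In particular, $w_f<W/2$ is the stability condition of [Sch16].

By (A2) we have an equivariant morphism
$$(s,x_1,\dots,x_n):Y\to Z=\mathbb P^{2d+1}\times(\mathbb P^1)^n .$$
Let $L,H_1,\dots,H_n$ denote the hyperplane classes of the factors and also their pullbacks to $Y$. This agrees with Section 1.4.

Let $U\subset Y$ be the locus where $C$ is smooth. In a family of such maps $\mu$ is an isomorphism, so the family is just a family of self-maps of $\mathbb P^1$ with distinct marked points. Hence the morphism above identifies
$$U=Z\setminus\Big(\{\operatorname{Res}=0\}\cup\bigcup_{i<j}\{[ij]=0\}\Big).\tag{2}$$
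Here $[ij]$ is the determinant of the homogeneous coordinates of $x_i$ and $x_j$. The resultant $\operatorname{Res}$ of numerator and denominator is irreducible of degree $2d$ for $d\ge1$, and equals $1$ for $d=0$.

### 2.2. Stability

**Theorem 2.1.** *There is an ample $\mathrm{SL}_2$-linearization on $Y$ whose stable and semistable loci both equal $Y^s$. Hence there is a geometric quotient $\pi:Y^s\to M$ with $M$ normal and projective.*

*Proof.* Every nontrivial one-parameter subgroup of $\mathrm{SL}_2$ is a positive power of some $\lambda$ with weights $1,-1$ on a basis $e_0,e_1$. Put $p=[e_0]$ and use the affine coordinate $x\mapsto[e_0+xe_1]$. We compute least weights as in (A3).

The monomial $x^ay^b$ in $s$ has weight $2(a+b)-(d+1)$, and the least value of $a+b$ occurring in $s$ is $\operatorname{mult}_{(p,p)}\Gamma_f$. The least weight of $x_i$ is $1$ if $x_i=p$ and $-1$ otherwise. Least weights add under tensor products. So the least weight of $f$ for the globally generated bundle $\mathcal L=\mathcal O(qL+\sum qd_iH_i)$ is
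$$q\,(2w_f(p)-W).$$
This is an odd integer, hence nonzero.

By (A3), choose an equivariant embedding $Y\subset\mathbb P(E)$. Let $\ell$ exceed the absolute values of all weights of the diagonal torus on $E$. For the very ample bundle $\mathcal O_Y(1)\otimes\mathcal L^{\ell}$, the least weight of $f$ is then nonzero and has the sign of $2w_f(p)-W$. As $\lambda$ varies, $p$ runs through $\mathbb P^1$. Now apply (A3) and (A4). ∎

## 3. Properties of the moduli stack

### 3.1. Modular interpretation

**Theorem 3.1.** *The families of Section 1.3 form a stack $\mathcal S$ isomorphic to $[\mathcal Y/G]$.*

*Proof.* The families satisfy effective descent, because $\mathcal P$ and $\mathcal C$ carry the canonical relatively ample bundles
$$T_{\mathcal P/S}\qquad\text{and}\qquad\omega_{\mathcal C/S}\big(\textstyle\sum\sigma_i\big)\otimes(\mu^*T_{\mathcal P/S}\otimes\varphi^*T_{\mathcal P/S})^{2}.$$
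So $\mathcal S$ is a stack.

Since $\mathcal P$ is étale locally trivial, $\operatorname{Isom}_S(\mathcal P,\mathbb P^1_S)$ is a $G$-torsor. Over this torsor, $(\mu,\varphi)$ becomes a stable map to $\mathbb P^1\times\mathbb P^1$, and a change of trivialization acts diagonally. By (A5), this defines a morphism $\mathcal S\to[\mathcal Y/G]$ over $BG$.

Base change along the cover $\operatorname{Spec}\mathbb C\to BG$ amounts to choosing a trivialization of $\mathcal P$, and turns this morphism into the identity of $\mathcal Y$. Hence it is an isomorphism. ∎

### 3.2. Smoothness and isotropy

Let $\mathcal Y^s\subset\mathcal Y$ be the preimage of $Y^s$, so that $\mathcal M=[\mathcal Y^s/G]$.

**Theorem 3.2.** *The stack $\mathcal M$ is smooth, separated and Deligne–Mumford, with coarse space $M$. In particular, $M$ has finite quotient singularities.*

*Proof.* By (A5), $\mathcal M$ is algebraic, and it is smooth because the torsor $\mathcal Y^s$ over it is smooth. The automorphism group of a point is an extension of its stabilizer in $G$ by the automorphism group of the stable map. Both are finite, so in characteristic zero $\mathcal M$ is Deligne–Mumford. It is separated because $\mathcal M\to[Y^s/G]$ is proper and $G$ acts properly on $Y^s$.

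A morphism from $\mathcal M$ to an algebraic space is an invariant morphism from $\mathcal Y^s$. This is the same as an invariant morphism from $Y^s$, since $Y^s$ and $G\times Y^s$ are the coarse spaces of $\mathcal Y^s$ and $G\times\mathcal Y^s$. By (A4) it factors uniquely through $M$. Finally, the geometric points of both $\mathcal M$ and $M$ are the orbits in $Y^s$. ∎

The next lemma is needed only to identify integrals over $\mathcal M$ and over $M$.

**Lemma 3.3.** *If $M\ne\emptyset$, a general point of $\mathcal M$ has trivial automorphism group.*

*Proof.* It suffices to find three distinct points of $\mathbb P^1$ fixed by the stabilizer of a general point of $U$. We have $\dim M=2d-2+n\geq0$, and $(d,n)=(1,0)$ is not admissible. If $d=0$, then $n\ge2$ and we take $x_1,x_2,y_1$. If $d,n\ge1$, we take $x_1,\varphi(x_1),\varphi(\varphi(x_1))$.

If $n=0$, then $d\ge2$. Choose distinct $z_0,\dots,z_d\in\mathbb C$ and distinct nonzero $a_0,\dots,a_d$ with sum $1$. The map
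$$z\mapsto z-\Big(\sum_j\frac{a_j}{z-z_j}\Big)^{-1}$$
has degree $d$ and fixes $z_j$ with multiplier $1-1/a_j$. So a general map has $d+1\geq 3$ fixed points with distinct multipliers, and its stabilizer fixes each of them. ∎

## 4. The Picard group of $M(\mathbf d)$

Since $Y$ has finite quotient singularities, rational class groups and rational Picard groups agree on its open subsets.

**Lemma 4.1.** *The map $\pi^*:\operatorname{Pic}(M)_{\mathbb Q}\to\operatorname{Pic}(Y^s)_{\mathbb Q}$ is an isomorphism.*

*Proof.* Any line bundle on $Y^s$ has a power that extends to $Y$, and thus a power that is linearized. The stabilizers are finite of bounded order, so they act trivially on the fibres of a further power. This power descends by (A4), which gives surjectivity.

If $\pi^*N$ is trivial, then it is equivariantly trivial by uniqueness of linearizations. Hence $N=(\pi_*\pi^*N)^G$ is trivial. ∎

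We use the same names for classes corresponding under $\pi^*$.

### 4.1. Generators and relations on $Y$

**Proposition 4.2.** *The group $\operatorname{Pic}(Y)_{\mathbb Q}$ is generated by the $D_{B,k}$, together with $H_1$ if $n=1,2$ and $L$ if $d=0$. The relations are spanned by the pullbacks of (1).*

*Proof.* For any normal variety $X$ containing $U$ as a dense open subset, the definition of the class group gives an exact sequence
$$\mathcal O(U)^\times\xrightarrow{\ \operatorname{div}\ }\bigoplus_{D\subset X\setminus U}\mathbb Z D\longrightarrow\operatorname{Cl}(X)\longrightarrow\operatorname{Cl}(U)\longrightarrow0,$$
where $D$ runs over prime divisors.

*Generators.* Taking $X=Z$ and using (2), we find
$$\operatorname{Cl}(U)_{\mathbb Q}=\langle L,H_1,\dots,H_n\rangle\big/\langle 2dL,\ H_i+H_j\ (i\ne j)\rangle .$$
A basis consists of $L$ if $d=0$ and $H_1$ if $n=1,2$. Indeed, for $n\geq3$ we have $2H_i=(H_i+H_j)+(H_i+H_l)-(H_j+H_l)$.

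Taking $X=Y$ now gives the stated generators. It also shows that every relation involves only boundary divisors and is a rational multiple of $\operatorname{div}(u)$ for some $u\in\mathcal O(U)^\times$.

*Relations.* By (2) and unique factorization of multihomogeneous polynomials,
$$u=c\,\operatorname{Res}^{\nu}\prod_{i<j}[ij]^{\nu_{ij}},$$
and this expression has degree zero in each group of variables. Only $\operatorname{Res}$ involves the coefficients of $s$, so this factor is absent. Writing $\nu_{ji}=\nu_{ij}$, the remaining conditions are
$$\sum_{j\ne i}\nu_{ij}=0\quad\text{for every }i.\tag{3}$$

We claim that $u$ is a constant times a product of cross-ratios $\frac{[ij][ab]}{[ia][jb]}$. For $n\le3$, (3) forces all $\nu_{ij}=0$. For $n\ge4$ and each $1<i<n$, pick $j\notin\{1,i,n\}$ and multiply $u$ by a power of $\frac{[n1][ij]}{[ni][1j]}$ to make $\nu_{in}=0$. Then (3) gives $\nu_{1n}=0$ as well. So $x_n$ no longer occurs, and the claim follows by induction.

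The cross-ratio $\frac{[ij][ab]}{[ia][jb]}$ is pulled back from $\overline M_{0,n}$, where its divisor is the difference of the two sides of (1) ([Kee92]). This proves the proposition. ∎

### 4.2. Geometric divisors

Put $V_i=y_i^*\mathcal O(1)$, and let $\psi_i$ be the class of the cotangent line at $p_i$. The following identities express $L,H_i,V_i,\psi_i$ in the generators. They appear in [Sch16]; we read all four off one local family.

**Lemma 4.3.** *In $\operatorname{Pic}(Y)_{\mathbb Q}$, with $i\neq j$ and sums over types $(B,k)$,*
$$\begin{aligned}2dL&=\sum k^2D_{B,k},& H_i+H_j&=\sum_{B\ni i,j}D_{B,k},\\ L+dH_i-V_i&=\sum_{B\ni i}k\,D_{B,k},&\psi_i+2H_i&=\sum_{B\ni i}D_{B,k}.\end{aligned}$$

*Proof.* On $\mathcal Y$ the left sides have the respective sections
$$\operatorname{Res},\qquad[ij],\qquad \frac{s(x_i,\cdot)}{\det(y_i,\cdot)},\qquad \mathrm d\mu|_{p_i}.$$
The third is defined because the linear form $s(x_i,\cdot)$ vanishes at $y_i$. None of them vanishes anywhere on $U$, so we only need their orders along $D_{B,k}$.

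Choose coprime polynomials $Q,R$ of degree $d-k$ that are nonzero at $0$, and distinct $c_i\in\mathbb C^\times$. For small $\varepsilon$, consider
$$\varphi_\varepsilon(z)=\frac{R(z)}{Q(z)}\Big(\frac{z-\varepsilon}{z+\varepsilon}\Big)^k,\qquad x_i=\begin{cases}c_i\varepsilon&i\in B,\\ c_i&i\notin B.\end{cases}$$
Blowing up $z=\varepsilon=0$ gives a family of stable maps whose central fibre has one node, of type $(B,k)$. The exceptional curve has coordinate $v=z/\varepsilon$.

The central fibre has no automorphisms: either $k\ge1$ and $\varphi$ on the exceptional curve is unramified at the node, or that curve has at least three special points. The node has equation $z\cdot v^{-1}=\varepsilon$, so by (A1) the family is transverse to $D_{B,k}$.

The equation of the graph is
$$s=Q(x)(x+\varepsilon)^k\,y-R(x)(x-\varepsilon)^k.$$
By multiplicativity, the resultant is a unit times $(2\varepsilon)^{k^2}$. If $i,j\in B$, then $x_i-x_j=(c_i-c_j)\varepsilon$. If $i\in B$, then $s(x_i,\cdot)$ is exactly divisible by $\varepsilon^k$, and $\mathrm dz=\varepsilon\,\mathrm dv$ at $p_i$. In the other cases the last three sections have order zero. ∎

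### 4.3. Removing the unstable divisors

**Theorem 4.4.** *If $M\neq\emptyset$, then $\operatorname{Pic}(M)_{\mathbb Q}$ has the presentation of Section 1.4, where*
$$F_i=H_i+V_i=L+(d+1)H_i-\sum_{B\ni i}kD_{B,k}.\tag{4}$$

*Proof.* By Lemma 4.1, Proposition 4.2 and excision, it remains to list the prime divisors contained in $Y\setminus Y^s$.

Every $\Gamma_f$ meets the diagonal, and $w_f(x_i)\ge d_i$. Since $Y^s\neq\emptyset$, it follows that $1<W/2$ and $d_i<W/2$ for all $i$. By admissibility, $w_f$ never takes the value $W/2$.

Postcomposing only $\varphi$ with an element of $G$ preserves $D_{B,k}$. So at a general point of $D_{B,k}$ we have $x_i\ne y_i$ for all $i$, and $\mu\neq\varphi$ at the node. There $w_f$ equals $k+d_B$ at the image of the node, $d_i$ at $x_i$ for $i\notin B$, and at most $1$ elsewhere. Thus $D_{B,k}$ is unstable exactly when $k+d_B>W/2$.

We have also just seen that $F_i$ has no boundary component. On $U$ it is cut out by the condition $s(x_i,x_i)=0$, which defines a bundle of hyperplanes over $(\mathbb P^1)^n$. So $F_i$ is a prime divisor. It is the pullback of the diagonal, and (4) follows from Lemma 4.3.

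Finally, on $U$ the graph is smooth, so the only possible value of $w_f$ above $W/2$ is $1+d_i$, taken when $x_i=y_i$. Hence $U\setminus Y^s$ is the union of the $F_i\cap U$ with $1+d_i>W/2$. ∎

## 5. Intersection theory on $M(\mathbf d)$

We compute in the cohomology of quotient stacks, that is, in equivariant cohomology. Linearizations are unique, so identities between divisor classes hold equivariantly. By Lemma 3.3, integrals over $\mathcal M$ and over $M$ agree.

For the diagonal torus $T\subset\mathrm{SL}_2$ and $\eta=c_1(\mathcal O(1))$, we have $H_T^*(\mathbb P^1)=\mathbb Q[\eta,t]/(\eta^2-t^2)$. The Weyl group acts by $t\mapsto-t$, so
$$H^*_G(\mathbb P^1)=\mathbb Q[\eta].$$
Since $\eta^2=t^2$ is pulled back from a point, on $M$ we obtain
$$H_i^2=V_i^2.\tag{5}$$

### 5.1. Intersection on boundary divisors

Fix a divisor $D_{B,k}$ meeting $Y^s$. Let $\mathcal N=\overline{\mathcal M}_{0,B\cup\{\star\}}(\mathbb P^1,k)$, and let $e:\mathcal N\to\mathbb P^1$ be evaluation at $\star$. Since $e$ is equivariant and $G$ is transitive on $\mathbb P^1$, it is a fibre bundle. Its fibres are smooth and proper of dimension $r=2k+|B|-2\geq0$.

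Define $\mathbf d'$ by lowering the degree to $d-k$ and replacing the markings in $B$ by one marking $\bullet$ of weight $k+d_B$. This preserves $W$ and admissibility. Write $\mathcal Y',\mathcal M',M'$ for the corresponding spaces.

Gluing $\bullet$ to $\star$ gives a map $\mathcal Y'\times_{\mathbb P^1}\mathcal N\to\mathcal Y$. It adds to $\Gamma_f$ the vertical line over $x_\bullet$ with multiplicity $k$, and places the markings in $B$ over $x_\bullet$. So it preserves $w_f$, and we obtain
$$\mathcal M'\xleftarrow{\ \rho\ }\mathcal D:=\mathcal M'\times_{[\mathbb P^1/G]}[\mathcal N/G]\xrightarrow{\ \tau\ }\mathcal M,$$
where the fibre product uses $y_\bullet$ and $e$. The map $\tau$ is proper, and is an isomorphism over the part of the boundary divisor where $C$ has just one node. Hence, for every class $\gamma$ on $M$,
$$\int_MD_{B,k}\,\gamma=\int_{\mathcal D}\tau^*\gamma.\tag{6}$$

**Lemma 5.1.** *Let $\alpha$ be a class on $M'$ and $\beta$ a product of $b$ divisor classes on $\mathcal N$. Define the torus-equivariant intersection number*
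$$c(\beta)=\Big(\int^T_{\mathcal N}\beta\,(1+e^*\eta)\Big)\Big|_{t=1}.$$
*Then $\int_{\mathcal D}\alpha\beta$ is zero for $b<r$, and for $b\geq r$ we have*
$$\int_{\mathcal D}\alpha\beta=c(\beta)\int_{M'}\alpha\,V_\bullet^{\,b-r}.$$

*Proof.* The class $e_*\beta\in\mathbb Q[\eta]$ is homogeneous of degree $b-r$. So it is zero for $b<r$, and equals $c\,\eta^{b-r}$ for some $c\in\mathbb Q$ otherwise. The $T$-equivariant integral of $\eta^j$ over $\mathbb P^1$ is $t^{j-1}$ for odd $j$ and $0$ for even $j$. Therefore $c=c(\beta)$.

Integration along fibres commutes with base change, so $\rho_*\beta=y_\bullet^*e_*\beta$. The projection formula finishes the proof. ∎

Each boundary divisor $E$ of $\mathcal Y'$ or $\mathcal N$ gives a node of the glued curve, whose type we denote by $\theta(E)$. Explicitly:

- For $E=D_{A,l}$ on $\mathcal Y'$, it is $(A,l)$ if $\bullet\notin A$, and $((A\setminus\{\bullet\})\cup B,\,l+k)$ otherwise.
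- For $E$ on $\mathcal N$, it consists of the markings and the degree of the side not containing $\star$.

**Lemma 5.2.** *We have $\tau^*H_i=H_i$ for $i\notin B$, $\tau^*H_i=H_\bullet$ for $i\in B$, and $\tau^*L=L$ if $d=0$. Moreover,*
$$\tau^*D_{B',k'}=\sum_{\theta(E)=(B',k')}E\;-\;\delta_{(B',k'),(B,k)}\,(\psi_\bullet+\psi_\star).$$

*Proof.* The first three formulas follow from the definition of gluing. By (A1), $D_{B',k'}$ is étale locally cut out by the product of the smoothing parameters of the nodes of type $(B',k')$. For a node in either factor, this parameter restricts to its smoothing parameter in that factor. The glued node, if it has this type, contributes the normal bundle of $\tau$, whose class is $-\psi_\bullet-\psi_\star$. ∎

### 5.2. The recursive algorithm

Let $M\neq\emptyset$ and $m=\dim M=2d-2+n$. There are two base cases.

(a) If $m=0$, then $(d,n)=(0,2)$ and $M$ is a point.

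(b) Suppose $d=0$, $n=3$ and $1+d_i<W/2$ for all $i$. Then any two of the weights add up to more than $W/2$, so $Y^s=U$. Moving the $x_i$ to $0,1,\infty$ gives $M=\mathbb P^1$, with empty boundary and $\int_ML=1$.

**Lemma 5.3.** *Outside these cases, every monomial of degree $m$ in the generators is an explicit linear combination of monomials having a boundary divisor as a factor.*

*Proof.* Write $\equiv$ for equality modulo such combinations. Since $m\geq1$, at most one of $H_1$ and $L$ is a generator, and only its $m$-th power needs attention. We use Lemma 4.3, Theorem 4.4 and (5).

- Let $d\ge2$ and $n=1,2$. Then $V_1\equiv dH_1$, so $(d^2-1)H_1^2\equiv0$. This suffices as $m\geq2$.
- Let $d=1$ and $n=1,2$. The largest weight satisfies $1+d_i\ge W/2$, strictly by admissibility. So $0=F_i\equiv2H_i\equiv\pm2H_1$.
- Let $d=0$ and $n\ge4$. Then $L^2=V_1^2=H_1^2\equiv0$ and $m\ge2$.
- Let $d=0$ and $n=3$. Outside case (b), some $i$ has $1+d_i>W/2$, and then $0=F_i\equiv L$. ∎

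**Theorem 5.4.** *All top intersection numbers of divisors on $M$ can be computed recursively from the numbers $c(\beta)$ and the base cases (a) and (b).*

*Proof.* Expand the divisors in the generators. Outside the base cases, Lemma 5.3 reduces the problem to monomials $D_{B,k}\,\gamma$. These vanish if $D_{B,k}$ is unstable.

Otherwise, (6) and Lemma 5.2 turn the integral into a linear combination of terms $\int_{\mathcal D}\alpha\beta$, with $\alpha$ and $\beta$ products of divisors on $M'$ and $\mathcal N$. By Lemma 5.1, each term is zero or $c(\beta)$ times a top intersection number of divisors on $M'$. Lemma 4.3 rewrites these divisors in the generators for $M'$. Since $\dim M'=m-1-r<m$, the procedure terminates. ∎

**Example 5.5.** On $M(2,0)$ take $D=D_{\emptyset,1}$. Then $M'=M(1|1)$ and $\mathcal N=\mathbb P^1$, so $r=0$. On $\mathcal D$ we have $\psi_\bullet=-2H_\bullet$, $\psi_\star=-2V_\bullet$ and $F_\bullet=0$. Therefore
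$$\int_{M(2,0)}D^2=\int_{M(1|1)}(D_{\emptyset,1}+2F_\bullet)=\int_{M(0|1,1)}1=1.$$
This agrees with the description of $D$ in [Sch16] as a line in $M(2,0)\cong\mathbb P^2$.

## Appendix A. Generalities

**(A1)** ([FP97], [BM96], [KP01].) For $X=\mathbb P^1$ or $\mathbb P^1\times\mathbb P^1$, a nonempty stack of genus $0$ stable maps to $X$ of given class is smooth, proper, irreducible and Deligne–Mumford, of the expected dimension. Its coarse space is projective with finite quotient singularities.

The boundary of the stack is a normal crossings divisor, with one irreducible component for each stable splitting of markings and class. Its local branches correspond to the nodes. The branch of a node is cut out by the smoothing parameter, and its normal line is the tensor product of the two tangent lines at the node.

**(A2)** ([Giv96, Main Lemma], composed with forgetting the markings.) Sending $f$ to the equation of $\Gamma_f$ is a morphism $Y\to\mathbb P^{2d+1}$.

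**(A3)** ([MFK94, Proposition 1.4, Corollary 1.6, Theorem 2.1, Proposition 2.3].) A line bundle on an $\mathrm{SL}_2$-variety has at most one linearization. If the variety is normal and projective, some power of the bundle has one.

For an equivariant projective embedding, a point is stable (respectively semistable) if and only if, for every nontrivial one-parameter subgroup, the least weight occurring in a vector representing it is negative (respectively nonpositive).

**(A4)** ([MFK94, Theorem 1.10, Corollary 2.5], [Alp13, Theorems 6.6 and 13.6], and Kempf's lemma [DN89, Théorème 2.3].) Suppose stability and semistability agree for an ample linearization on a normal projective $\mathrm{SL}_2$-variety. Then the action on the stable locus is proper with finite stabilizers, and has a normal projective geometric quotient. This quotient is universal for invariant morphisms to algebraic spaces. A linearized line bundle descends to it if the stabilizers act trivially on the fibres.

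**(A5)** ([Rom05, Theorem 4.1].) If $G$ acts on an algebraic stack $\mathcal X$, then $[\mathcal X/G]$ is the stack of $G$-torsors with an equivariant map to $\mathcal X$. It is algebraic, and $\mathcal X\to[\mathcal X/G]$ is a $G$-torsor.
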